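\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Frank's orientation conjecture:\\ element-connectivity and the minimum degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a $k$-strong orientation cannot be disconnected by deleting a set $U$ of vertices and a set $F$ of edges with $2|U|+|F|<2k$. Frank conjectured the converse, which would imply the Jackson--Thomassen conjecture for graphs. Durand de Gevigney refuted it for every $k\ge3$, and Zhou, Bang-Jensen and Yan recently asked whether a large minimum degree restores it. We prove that Frank's condition characterizes, for every $k$, the graphs having an orientation that is $k$-element-connected on a given set of terminals. This extends Nash-Williams' theorem on $k$-arc-strong orientations. We deduce that a graph has a $k$-strong orientation if and only if it satisfies Frank's condition and each of its vertices lies in some subgraph with a $k$-strong orientation. We then settle the question of Zhou, Bang-Jensen and Yan. For fixed $k\ge3$ no constant minimum degree suffices, and the threshold for graphs of order $n$ is $\Theta(\sqrt n)$.
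\end{abstract}

\section{Introduction}

Let $k$ be a positive integer. A digraph with more than $k$ vertices is \textbf{$k$-strong} if it stays strongly connected whenever fewer than $k$ vertices are removed. A digraph without $2$-cycles is \textbf{oriented}. For arc-connectivity, the orientation problem has a complete answer. Extending Robbins' theorem \cite{robbins}, Nash-Williams \cite{nw} proved that the graphs with a $k$-arc-strong orientation are exactly the $2k$-edge-connected ones. For vertex-connectivity, the central question is the following.

\begin{conjecture}[Jackson and Thomassen \cite{thom89}]\label{conj:JT}
If a digraph is $2k$-strong, then one of its spanning oriented subdigraphs is $k$-strong.
\end{conjecture}

Graphs correspond to symmetric digraphs. Let $f(k)$ be the least integer such that every $f(k)$-connected graph has a $k$-strong orientation. Jord\'an \cite{jordan} showed that $f(2)$ is finite, and Thomassen \cite{thom15} proved $f(2)=4$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{gjkv} proved $f(k)\le320k^2$, and Bai, Bang-Jensen and Yan \cite{bby} improved this to $(8+o(1))k^2$.

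Frank proposed an exact form of the conjecture for graphs. A graph $G$ with more than $k$ vertices is \textbf{weakly $2k$-connected} if $G-U-F$ is connected for all $U\subseteq V(G)$ and $F\subseteq E(G)$ with $2|U|+|F|<2k$. Every $2k$-connected graph has this property, and so does every graph with a $k$-strong orientation.

\begin{conjecture}[Frank \cite{frank95}]\label{conj:F}
Every weakly $2k$-connected graph has a $k$-strong orientation.
\end{conjecture}

For $k=2$, this was proved for Eulerian graphs by Berg and Jord\'an \cite{bj} (see also \cite{ks}) and in general by Thomassen \cite{thom15}. H\"orsch and Szigeti \cite{hs} extended Thomassen's theorem to the setting in which only some of the vertices may be deleted. For every $k\ge3$, Durand de Gevigney \cite{ddg} disproved Conjecture~\ref{conj:F} and showed that it is NP-complete to decide whether a graph has a $k$-strong orientation. His constructions depend on vertices of degree $2k$. Zhou, Bang-Jensen and Yan \cite{zby} proved that every $k$-strong split digraph with minimum semi-degree at least $26k+15$ has a sparse spanning $k$-strong oriented subdigraph, and this led them to ask whether small degrees are the only obstacle.

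\begin{problem}[{\cite[Problem 2]{zby}}]\label{prob:ZBY}
Is there a function $h$ such that Conjecture~\ref{conj:F} holds for all graphs of minimum degree at least $h(k)$?
\end{problem}

Between edge- and vertex-connectivity lies element-connectivity. Here a set $T$ of vertices, the \textbf{terminals}, is given, and the \textbf{elements} are the edges and the non-terminal vertices. A graph or digraph is \textbf{$k$-element-connected on $T$} if from each terminal to each other terminal there are $k$ paths, no two of which share an element. Extending Nash-Williams' theorem to this notion is a long-standing goal (see \cite{lcc}). Kir\'aly and Lau \cite{kl} proved that a graph which is $2k$-element-connected on $T$ can be oriented so that such $k$ paths lead from one prescribed terminal to each of the others, and they left the version for all pairs open. Our main theorem solves the problem exactly, and Frank's condition is the answer.

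\begin{theorem}\label{thm:element}
Let $G$ be a multigraph and let $T\subseteq V(G)$. Then $G$ has an orientation that is $k$-element-connected on $T$ if and only if
\begin{equation}\label{eq:weak}
\begin{gathered}
\text{$T$ lies in one component of $G-U-F$}\\
\text{for all $U\subseteq V(G)\setminus T$ and $F\subseteq E(G)$ with $2|U|+|F|<2k$.}
\end{gathered}
\end{equation}
\end{theorem}

The case $T=V(G)$ is Nash-Williams' theorem. Condition \eqref{eq:weak} follows from $2k$-element-connectivity, but it can hold in graphs whose element-connectivity is only $k$.

For vertex-connectivity, Theorem~\ref{thm:element} yields a local-to-global principle. We state it for digraphs.

\begin{theorem}\label{thm:local}
Let $D$ be a digraph in which every arc lies in a $2$-cycle or in a $k$-strong oriented subdigraph. Then $D$ has a spanning $k$-strong oriented subdigraph if and only if its underlying graph is weakly $2k$-connected and every vertex lies in some $k$-strong oriented subdigraph.
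\end{theorem}

The hypothesis on the arcs is automatic for symmetric digraphs. So a graph can violate Conjecture~\ref{conj:F} only by having a vertex that lies in no $k$-strongly orientable subgraph at all. In particular, Conjectures~\ref{conj:JT} and \ref{conj:F} hold for every graph in which each vertex belongs to a copy of $K_{2k+1}$ or to an $f(k)$-connected subgraph. This lets us settle Problem~\ref{prob:ZBY}.

\begin{theorem}\label{thm:degree}
Let $k\ge3$.
\begin{itemize}
\item[(i)] Every weakly $2k$-connected graph $G$ of order $n$ with $\delta(G)\ge\max\{7\sqrt{kn},\,16f(k)\}$ has a $k$-strong orientation.
\item[(ii)] For every $h\ge2k$ there is a weakly $2k$-connected graph of order $3h^2+3h+k+1$ and minimum degree at least $h$ that has no $k$-strong orientation.
\end{itemize}
\end{theorem}

Thus the answer to Problem~\ref{prob:ZBY} is negative, and for fixed $k\ge3$ the minimum degree that restores Frank's conjecture has order exactly $\sqrt n$. Weak $2k$-connectivity can be tested in polynomial time by flows (see \cite{ddg}), so orientability is decidable in polynomial time for the graphs in (i). Conjecture~\ref{conj:JT} is not resolved here in general, even for graphs.

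The proof of Theorem~\ref{thm:element} builds on the odd-vertex pairings of Nash-Williams \cite{nw}, and it contracts tight cuts as in Frank's treatment \cite{frank93} of the pairing theorem. Pairings of the edges at a single vertex were used by Kir\'aly and Szigeti \cite{ks} in the Eulerian case. The new ingredient is one pairing of the edge-ends at all non-terminals together, in which ends at different vertices may be paired. Because a non-terminal has weight $2$, every tight cut has value exactly $k$ in both directions. This allows solutions for the two sides of the cut to be glued.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} proves the pairing theorem and derives Theorems~\ref{thm:element}, \ref{thm:local} and \ref{thm:degree}(i). Section~\ref{sec:remarks} contains the construction for Theorem~\ref{thm:degree}(ii), further consequences and open problems.

\section{Notation}\label{sec:notation}

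All structures are finite and loopless. Graphs and digraphs are simple, while multigraphs may have parallel edges. The minimum degree of $G$ is $\boldsymbol{\delta(G)}$. The \textbf{underlying graph} of a digraph joins two vertices by one edge if there is at least one arc between them. For a vertex set $X$ of a multigraph, $\boldsymbol{d(X)}$ is the number of edges with exactly one end in $X$. In an orientation, $\boldsymbol{d^+(X)}$ and $\boldsymbol{d^-(X)}$ count those that leave and enter $X$.

A set $X$ \textbf{splits} $T$ if both $T\cap X$ and $T\setminus X$ are nonempty. A set function $b$ is \textbf{submodular} if $b(X)+b(Y)\ge b(X\cap Y)+b(X\cup Y)$ for all $X,Y$. By Menger's theorem, a digraph is $k$-element-connected on $T$ exactly when every terminal can still reach every other terminal after any fewer than $k$ elements are deleted.

\section{Orientations under Frank's condition}\label{sec:main}

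\subsection{Preliminaries}

We work with a structure in which each non-terminal is replaced by the set of its edge-ends. This class of structures is closed under the contractions we need.

\begin{definition}
A \textbf{network} $N$ consists of a multigraph on a set $V$ of \textbf{nodes}, a set $T\subseteq V$ of terminals, and a family of pairwise disjoint finite sets called \textbf{hubs}. The members of a hub are its \textbf{ports}, and each port is located at a node. In each hub, either no port is \textbf{marked}, or the marked ports are exactly the ports of that hub at one node. Every hub must have at least two unmarked ports.
\end{definition}

For a hub $H$ and $X\subseteq V$, let $H(X)$ be the set of ports of $H$ located in $X$. Put
\[
g_H(X)=\min\{2,\ |H(X)|,\ |H(V\setminus X)|\},\qquad w(X)=d(X)+\sum_H g_H(X).
\]
The network is \textbf{feasible} if $w(X)\ge2k$ for every $X$ that splits $T$. A set $X$ is \textbf{tight} if it splits $T$ and $w(X)=2k$.

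The \textbf{degree} $\deg(x)$ of a node $x$ is the number of edges and ports at $x$. We place one extra object, a \textbf{stub}, at every node of odd degree. The total number of ports and stubs is then even. A \textbf{pairing} is a partition of the ports and stubs into pairs. A \textbf{signing} of a pairing is a map $\sigma$ from the ports and stubs to $\{+1,-1\}$ that takes opposite values on each pair. Note that $-\sigma$ is then a signing too. A positive port represents an arc from its node into its hub, and a negative port represents an arc in the other direction.

Fix a signing $\sigma$. Let $\eps_H(X)=1$ if $H$ has a positive port in $X$ and a negative port outside $X$, and let $\eps_H(X)=0$ otherwise. Let $s(X)$ be the sum of the signs of the stubs in $X$, and define
\[
\varphi_H(X)=2\eps_H(X)-\sum_{p\in H(X)}\sigma(p),\qquad
\Phi_\sigma(X)=d(X)-s(X)+\sum_H\varphi_H(X).
\]
We shall see in \eqref{eq:meaning} that $\Phi_\sigma(X)/2$ counts the edges and hubs through which one can leave $X$ in a suitable orientation.

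\begin{definition}
A pairing is \textbf{good} if each of its signings $\sigma$ satisfies the following.
\begin{itemize}
\item[(G1)] Every hub has unmarked ports of both signs.
\item[(G2)] $\Phi_\sigma(X)\ge2k$ for every $X$ that splits $T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a signing.
\begin{itemize}
\item[(i)] $\Phi_\sigma$ is submodular.
\item[(ii)] $\Phi_\sigma(V\setminus X)=\Phi_{-\sigma}(X)$ for every $X\subseteq V$.
\item[(iii)] If $|H(X)|=1$ and $H$ has ports of both signs, then $\varphi_H(X)=1$. If $H(X)$ consists of two ports of opposite signs and $H$ has a negative port outside $X$, then $\varphi_H(X)=2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $d$ is submodular and the sums of signs are modular, so for (i) it suffices to consider $\eps_H$. If one of $\eps_H(X\cap Y)$ and $\eps_H(X\cup Y)$ equals $1$, then so does one of $\eps_H(X)$ and $\eps_H(Y)$. If both equal $1$, then $H$ has a positive port in $X\cap Y$ and a negative port outside $X\cup Y$, so $\eps_H(X)=\eps_H(Y)=1$.

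Part (ii) holds because the signs of all ports and stubs sum to zero. In the first case of (iii), $\varphi_H(X)$ is $2-1$ if the port in $X$ is positive and $0+1$ if it is negative. In the second case it is $2-0$.
\end{proof}

A \textbf{relaxed pairing} is defined like a pairing, except that a node may carry any number of stubs with the same parity as its degree.

\begin{lemma}\label{lem:twins}
If a network has a good relaxed pairing, then it has a good pairing with the following property: whenever a hub has exactly two ports at some node, these two ports form a pair.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be two stubs at one node, or two ports of one hub at one node. Suppose that they lie in different pairs $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$, and replace these by $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$. A signing of the new pairing either is a signing of the old one, or becomes one when the signs of $\alpha$ and $\alpha'$ are exchanged. This exchange affects neither (G1) nor $\Phi_\sigma$, so the new pairing is good.

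A pair of stubs at one node contributes nothing to $\Phi_\sigma$ and can be discarded. In this way we first reduce to at most one stub at each node. We then treat the ports in question two at a time. No step disturbs two such ports that have already been paired with each other.
\end{proof}

We also use the following theorem of Mader.

\begin{theorem}[\cite{mader}]\label{thm:mader}
For every positive integer $r$, a graph of average degree at least $4r$ has an $r$-connected subgraph.
\end{theorem}

\subsection{The pairing theorem}

\begin{theorem}\label{thm:pairing}
Every feasible network has a good pairing.
\end{theorem}

\noindent\textbf{Sketch of Proof.}
In a minimal counterexample, no edge or port can be deleted, and no hub is small enough to be replaced by an ordinary node. If a tight set has at least two nodes on each side, we contract each side in turn and glue the two pairings by submodularity. Hence every edge and every port lies at a terminal of degree $2k$. We remove one such terminal from $T$ and apply induction. The marks and (G1) ensure that the cuts around this terminal need no further attention.

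\begin{proof}
Suppose the theorem is false. Choose a counterexample $N$ for which the quadruple
\[
(\text{number of ports},\ \text{number of nodes},\ \text{number of edges},\ |T|)
\]
is lexicographically smallest. The claims below apply to every such minimal counterexample.

\begin{claim}\label{cl:delete}
Deleting one edge or one port from $N$ never leaves a feasible network. In particular, no hub has three ports at one node.
\end{claim}

\begin{proof}
Suppose that deleting an edge $xy$ leaves a feasible network, and take a good pairing of it. Restore $xy$, add a stub at $x$ and a stub at $y$, and pair these two stubs. If $X$ contains exactly one of $x$ and $y$, then $\Phi_\sigma(X)$ changes by $1\pm1\ge0$. Otherwise it does not change.

Suppose instead that deleting a port $p$ at a node $x$ leaves a feasible network, and take a good pairing of it. Restore $p$ and pair it with a new stub at $x$. The two new signs cancel in $\Phi_\sigma$, no value $\eps_H(X)$ decreases, and (G1) still holds.

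In both cases $N$ has a good relaxed pairing, and Lemma~\ref{lem:twins} gives a contradiction. Finally, if a hub has three ports at one node, then deleting one of them does not change $w$ and leaves at least two unmarked ports.
\end{proof}

\begin{claim}\label{cl:three}
Every hub has at least three unmarked ports.
\end{claim}

\begin{proof}
Suppose that $H$ has exactly two unmarked ports $a,b$, and let $j$ be its number of marked ports. By Claim~\ref{cl:delete}, $j\le2$. Form $N'$ by removing $H$, adding a non-terminal node $z$, and adding for each port of $H$ an edge from $z$ to the location of that port. The new edges contribute $|H(X)|$ to $d(X)$ and $|H(V\setminus X)|$ to $d(X\cup\{z\})$, for $X\subseteq V$. Hence $N'$ is feasible. It has fewer ports than $N$, so it has a good pairing.

The old nodes keep their degrees, and $z$ has a stub exactly when $j=1$. We turn the pairing of $N'$ into a pairing of $N$ as follows. Add the pair $\{a,b\}$. If $j=2$, pair the two marked ports with each other. If $j=1$, let the marked port take the place of the stub at $z$.

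A signing $\sigma$ of this pairing satisfies (G1) and induces a signing of the pairing of $N'$. Let $\Phi'$ be the corresponding function on $N'$. Observe that $s(\{z\})$ equals the sum of the signs of all ports of $H$.

Let $X\subseteq V$ split $T$. Let $\pi$ be the number of positive ports of $H$ in $X$, let $\mu$ be the number of negative ports of $H$ outside $X$, and put $\tau=\sum_{p\in H(X)}\sigma(p)$. The edges and the possible stub at $z$ contribute
\[
|H(X)|=2\pi-\tau\ \text{ to }\ \Phi'(X),\qquad
|H(V\setminus X)|-s(\{z\})=2\mu-\tau\ \text{ to }\ \Phi'(X\cup\{z\}).
\]
Since $a$ and $b$ have opposite signs, $\pi\ge2$ requires a marked port in $X$, and $\mu\ge2$ requires a marked port outside $X$. All marked ports are at one node, so these cannot both occur. Thus $\min\{\pi,\mu\}=\eps_H(X)$, and
\[
\Phi_\sigma(X)=\min\{\Phi'(X),\Phi'(X\cup\{z\})\}\ge2k.
\]
So $N$ has a good pairing, a contradiction.
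\end{proof}

\begin{claim}\label{cl:mark}
Suppose that a hub $H$ has two ports at a node $x$. Then $H$ has at least three other ports. Moreover, changing the marks of $H$ so that exactly its two ports at $x$ are marked gives another minimal counterexample.
\end{claim}

\begin{proof}
By Claim~\ref{cl:three}, $H$ has at least one other port. If it has only one, then deleting a port at $x$ does not change $g_H$, contrary to Claim~\ref{cl:delete}. Hence changing the marks gives a feasible network $N^*$ with the same quadruple as $N$.

If $N^*$ had a good pairing, then by Lemma~\ref{lem:twins} it would have one in which the two ports at $x$ form a pair. Either $N^*=N$, or these two ports are unmarked in $N$. In both cases the pairing is good for $N$, which is impossible. So $N^*$ is a minimal counterexample, and Claim~\ref{cl:three} applied to $N^*$ gives three other ports.
\end{proof}

\begin{claim}\label{cl:tight}
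If $W$ is tight, then $|W|=1$ or $|V\setminus W|=1$.
\end{claim}

\begin{proof}
Suppose that $W_1=W$ and $W_2=V\setminus W$ both have at least two nodes. Define a network $N_1$ by contracting $W_2$ to a new terminal $v_1$, discarding loops, and treating each hub $H$ as follows.
\begin{itemize}
\item[(a)] If $H$ has no port in $W_1$, discard it.
\item[(b)] If $H$ has exactly one port in $W_1$, replace $H$ by an edge from the location of that port to $v_1$.
\item[(c)] If $H$ has at most one port in $W_2$, keep all its ports and marks. A port in $W_2$ is now located at $v_1$.
\item[(d)] If $H$ has at least two ports on each side, keep its ports in $W_1$, all unmarked, and give it two new marked ports at $v_1$.
\end{itemize}
By Claim~\ref{cl:three}, exactly one of these cases applies. Define $N_2$, with nodes $W_2\cup\{v_2\}$, symmetrically.

Every $X\subseteq W_1$ has the same value $w(X)$ in $N_1$ as in $N$, so $N_1$ is feasible. The nodes in $W_1$ keep their degrees. Also $\deg(v_1)=w(W)=2k$, so $v_1$ has no stub. The network $N_1$ has no more ports than $N$ and has fewer nodes. By minimality and Lemma~\ref{lem:twins}, it has a good pairing $M_1$ in which the two new ports of each hub of type (d) form a pair. Choose $M_2$ for $N_2$ in the same way.

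Each port and each stub of $N$ occurs in exactly one of $N_1$ and $N_2$. Therefore the pairs of $M_1\cup M_2$ that do not consist of new ports form a pairing $M$ of $N$. We show that $M$ is good. Let $\sigma$ be a signing of $M$. Giving opposite signs to each pair of new ports, we obtain signings $\sigma_1$ of $M_1$ and $\sigma_2$ of $M_2$.

A hub with at most one port on some side occurs, with all its ports and marks, in $N_1$ or $N_2$. So it satisfies (G1). For a hub of type (d), condition (G1) in $N_1$ and $N_2$ shows that it has ports of both signs in $W_1$ and ports of both signs in $W_2$. One of the two sides contains no port that is marked in $N$, so this hub satisfies (G1) as well.

Next, let $\Phi^1$ denote the function $\Phi$ of $N_1$. We claim that
\begin{equation}\label{eq:side}
\Phi_\sigma(X)=\Phi^1_{\sigma_1}(X)\qquad\text{for all }X\subseteq W_1.
\end{equation}
The old edges, the stubs, and the hubs of types (a) and (c) contribute equally to both sides. By Lemma~\ref{lem:basic}(iii), a hub of type (b) contributes $1$ if its port in $W_1$ lies in $X$, and $0$ otherwise, just as the edge replacing it does. A hub of type (d) has a negative port outside $W_1$ in both networks, so its contribution depends only on its ports in $X$. This proves \eqref{eq:side}.

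By Lemma~\ref{lem:basic}(ii) and (iii),
\[
\Phi_\sigma(W_1)=\Phi^1_{\sigma_1}(W_1)=\Phi^1_{-\sigma_1}(\{v_1\})=\deg(v_1)=2k.
\]
The same arguments apply to $W_2$. Thus, for every signing $\sigma$ of $M$ and for $i=1,2$,
\begin{equation}\label{eq:glue}
\Phi_\sigma(W_i)=2k,\qquad\text{and}\qquad
\Phi_\sigma(X)\ge2k\ \text{ whenever $X\subseteq W_i$ and $X\cap T\ne\emptyset$.}
\end{equation}

Now let $X$ be any set that splits $T$. Since $W$ also splits $T$, there is an $i\in\{1,2\}$ such that both $X\cap W_i$ and $Y=V\setminus(X\cup W_i)$ contain a terminal. We have $Y\subseteq W_{3-i}$. So Lemma~\ref{lem:basic} and \eqref{eq:glue} give
\[
\Phi_\sigma(X)\ge\Phi_\sigma(X\cap W_i)+\Phi_{-\sigma}(Y)-\Phi_\sigma(W_i)\ge2k+2k-2k=2k.
\]
Hence $M$ is good, a contradiction.
\end{proof}

We can now finish the proof. If $|T|\le1$, then no set splits $T$. Claims~\ref{cl:delete} and \ref{cl:three} then imply that $N$ has no edges and no ports, so the empty pairing is good. Hence $|T|\ge2$, and by feasibility $N$ has at least one edge or port.

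Deleting an edge or a port lowers each value of $w$ by at most $1$. By Claims~\ref{cl:delete}, \ref{cl:three} and \ref{cl:tight}, each such deletion lowers $w(\{t\})$ for some terminal $t$ with $w(\{t\})=2k$. By Claims~\ref{cl:delete}--\ref{cl:mark}, a hub with $j\ge1$ ports at $t$ has $j\le2$ and has more than $j$ ports elsewhere. Consequently $w(\{t\})=\deg(t)$, and only the deletion of an edge or port at $t$ can lower this value. We conclude that
\begin{equation}\label{eq:prime}
\text{every port is located at, and every edge has an end at, a terminal of degree $2k$.}
\end{equation}

Fix a terminal $t$ of degree $2k$. By Claim~\ref{cl:mark}, we may assume that whenever a hub has two ports at $t$, they are its marked ports. Replacing $T$ by $T\setminus\{t\}$ gives a smaller feasible network. Take a good pairing of it with the property in Lemma~\ref{lem:twins}, and let $\sigma$ be any signing. Then (G1) holds and $t$ has no stub. Lemma~\ref{lem:basic}(iii) gives
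\[
\Phi_\sigma(\{t\})=\deg(t)=2k.
\]

It remains to check (G2) for the sets $X$ that split $T$ but not $T\setminus\{t\}$. By Lemma~\ref{lem:basic}(ii), we may assume that $X=\{t\}\cup U$, where $U$ consists of non-terminals. By \eqref{eq:prime}, the nodes of $U$ carry no ports and are pairwise non-adjacent. Writing $e_u$ for the number of edges between $u$ and $t$, we obtain
\[
\Phi_\sigma(X)=\Phi_\sigma(\{t\})+\sum_{u\in U}\bigl(\deg(u)-2e_u-s(\{u\})\bigr).
\]
The set $\{t,u\}$ splits $T$, so $2k\le w(\{t,u\})=2k+\deg(u)-2e_u$. Thus $\deg(u)-2e_u\ge0$. If $u$ has a stub, this number is odd and hence at least $1$. Every term of the sum is therefore nonnegative, and $\Phi_\sigma(X)\ge2k$. So the pairing is good for $N$. This contradiction proves Theorem~\ref{thm:pairing}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:element}}

Suppose first that $G$ has an orientation that is $k$-element-connected on $T$, and that a component $K$ of $G-U-F$ contains some but not all terminals. Every path from a terminal in $K$ to a terminal outside $K$ meets $U$ or leaves $K$ along an edge of $F$. So at least $k-|U|$ edges of $F$ are directed out of $K$. Likewise, at least $k-|U|$ are directed into $K$. Hence $2|U|+|F|\ge2k$, and \eqref{eq:weak} is necessary.

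Conversely, assume \eqref{eq:weak}. A non-terminal of degree at most one lies on no path between terminals and may be deleted. So we assume that there is none. Define a network $N$ with node set $T\cup E(G)$, terminal set $T$, and a hub $H_v$ for each non-terminal $v$. For each edge $e$ of $G$ and each end $v$ of $e$, do the following. If $v\in T$, join the nodes $e$ and $v$ by an edge. Otherwise give $H_v$ a port at the node $e$. No port is marked. Each node $e\in E(G)$ has degree two.

\begin{claim}
The network $N$ is feasible.
\end{claim}

\begin{proof}
Let $X$ split $T$, and let $U$ be the set of non-terminals $v$ with $g_{H_v}(X)=2$. Form $F\subseteq E(G)$ as follows. For each edge of $N$ counted by $d(X)$, put its end in $E(G)$ into $F$. For each $v$ with $g_{H_v}(X)=1$, choose a port of $H_v$ that is alone on its side of $X$, and put its location into $F$. Then $2|U|+|F|\le w(X)$.

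For a non-terminal $v\notin U$, all edges at $v$ that are not in $F$ lie, as nodes of $N$, on one side of $X$. Assign $v$ to that side. Now every edge of $G-U-F$ has both ends on the same side as its own node. So $T$ does not lie in one component of $G-U-F$, and \eqref{eq:weak} gives $w(X)\ge2k$.
\end{proof}

By Theorem~\ref{thm:pairing}, $N$ has a good pairing $M$. Let $\Omega$ be the set of all ports, stubs and edge-ends of $N$. We define two perfect matchings of $\Omega$. The first consists of $M$ together with the pairs formed by the two ends of an edge. The second pairs the objects at each node arbitrarily among themselves, which is possible because their number is even. A union of two perfect matchings is bipartite. So we can give the members of $\Omega$ signs that are opposite on every pair of both matchings. On the ports and stubs this is a signing $\sigma$ of $M$.

Direct each edge of $N$ from its positive end to its negative end. The two objects at a node $e\in E(G)$ have opposite signs and correspond to the two ends of $e$ in $G$. Direct $e$ towards the end corresponding to the positive object. This defines an orientation $D$ of $G$.

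The signs of the objects at any node sum to zero. Hence, in $N$, the signs of the ports and stubs in a set $X$ sum to $d^-(X)-d^+(X)$. Substituting this into the definition of $\Phi_\sigma$ and using (G2), we get
\begin{equation}\label{eq:meaning}
d^+(X)+\sum_v\eps_{H_v}(X)=\tfrac12\Phi_\sigma(X)\ge k\qquad\text{whenever $X$ splits $T$.}
\end{equation}

Let $U$ be a set of non-terminals and $F$ a set of arcs of $D$. Let $A$ be the set of vertices reachable from some fixed terminal in $D-U-F$, and suppose that $T\not\subseteq A$. Then the set
\[
X=(A\cap T)\cup\{e\in E(G)\setminus F:\text{ the tail of $e$ lies in }A\}
\]
splits $T$. If an arc $e\in X$ has a terminal as its head, then that terminal lies in $X$. So every edge of $N$ that leaves $X$ goes from a terminal in $A$ to an arc of $F$ having that terminal as its tail.

If $\eps_{H_v}(X)=1$, then some arc in $X$ enters $v$, so $v\in U\cup A$. Also, some arc outside $X$ leaves $v$, and if $v\in A$ this arc belongs to $F$. Since each arc has only one tail, the left-hand side of \eqref{eq:meaning} is at most $|U|+|F|$. Thus $|U|+|F|\ge k$, and $D$ is $k$-element-connected on $T$. \qed

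\subsection{Proofs of Theorems \ref{thm:local} and \ref{thm:degree}(i)}

Both conditions in Theorem~\ref{thm:local} are necessary. Their sufficiency is the case $C=V(D)$ of the next statement.

\begin{theorem}\label{thm:core}
Let $D$ be a digraph whose underlying graph is weakly $2k$-connected, and in which every arc lies in a $2$-cycle or in a $k$-strong oriented subdigraph. Let $C$ be the set of vertices that lie in some $k$-strong oriented subdigraph of $D$. Then $D$ has a spanning oriented subdigraph $D^*$ such that, for every set $S$ of fewer than $k$ vertices, $C\setminus S$ lies in one strong component of $D^*-S$.
\end{theorem}

\begin{proof}
We may assume that $C\neq\emptyset$. Let $D_1,\dots,D_q$ be all the $k$-strong oriented subdigraphs of $D$, and put $Z_i=V(D_i)$. Build an oriented digraph $D_0$ on $V(D)$ by taking $i=1,\dots,q$ in turn and adding each arc of $D_i$ whose reverse is not yet present. Then
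\begin{equation}\label{eq:cluster}
\text{$Z_i\setminus S$ lies in one strong component of $D_0-S$ whenever $|S|<k$.}
\end{equation}
This follows by induction on $i$. Indeed, $D_i-S$ is strong. If one of its arcs is missing from $D_0$, then both ends of that arc lie in some $Z_j$ with $j<i$, so the arc can be replaced by a path in $D_0-S$.

Let $G$ be the underlying graph of $D$. Call an edge of $G$ \textbf{free} if no $Z_i$ contains both its ends. By hypothesis, each free edge comes from a $2$-cycle of $D$. Let $G'$ be the multigraph on $V(D)\cup T$, where $T=\{z_1,\dots,z_q\}$ is a set of new vertices. Its edges are the free edges, together with two parallel edges between $z_i$ and $v$ for every $i$ and every $v\in Z_i$.

We verify \eqref{eq:weak} for $G'$ and $T$. Let $U\subseteq V(D)$ and $F\subseteq E(G')$ satisfy $2|U|+|F|<2k$. Let $U'$ consist of $U$ and of all $v$ such that, for some $i$, both edges $z_iv$ are in $F$. Let $F'$ be the set of free edges in $F$. Then $2|U'|+|F'|<2k$, so $G-U'-F'$ is connected. In $G'-U-F$, the terminal $z_i$ is adjacent to every vertex of $Z_i\setminus U'$, and this set is nonempty because $|Z_i|>k$. Every edge of $G-U'-F'$ is either present in $G'-U-F$ or can be replaced by a path through some $z_i$. Hence $T$ lies in one component of $G'-U-F$.

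By Theorem~\ref{thm:element}, $G'$ has an orientation $D'$ that is $k$-element-connected on $T$. A family of element-disjoint paths uses at most one of the two edges between $z_i$ and $v$. So if these have the same direction, we may reverse one of them. Thus we may assume that they always form a $2$-cycle.

Let $D^*$ consist of $D_0$ and the free edges, directed as in $D'$. This is a spanning oriented subdigraph of $D$. Let $|S|<k$, $u\in Z_i\setminus S$ and $v\in Z_j\setminus S$. Then $D'-S$ contains a walk from $u$ to $v$ through $z_i$ and $z_j$. By \eqref{eq:cluster}, each passage of this walk through a terminal can be replaced by a path in $D_0-S$. So $u$ reaches $v$ in $D^*-S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}(i)]
By Theorem~\ref{thm:local}, it suffices to cover $V(G)$ by subgraphs with $k$-strong orientations. The covering argument is in the spirit of Bohman, Frieze, Krivelevich and Martin \cite{bfkm}.

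Put $\delta=\delta(G)$ and $r=\lfloor\delta/16\rfloor\ge f(k)$. Take a maximal family of vertex-disjoint $r$-connected subgraphs of $G$, and give each a $k$-strong orientation. Each of them has more than $\delta/16$ vertices, so there are fewer than $16n/\delta$ of them. By maximality and Theorem~\ref{thm:mader}, every nonempty set of uncovered vertices induces a graph of average degree less than $4r\le\delta/4$.

As long as some vertex is uncovered, there is therefore an uncovered vertex $v$ with more than $3\delta/4$ covered neighbours. One member of the family contains more than
\[
\frac{3\delta}{4}\cdot\frac{\delta}{16n}\ge\frac{147}{64}\,k>2k
\]
of them. Add $v$ to that member, with $k$ in-neighbours and $k$ other out-neighbours. The member remains oriented and $k$-strong, and the size of the family does not change. Repeating this step covers all vertices.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

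We first prove Theorem~\ref{thm:degree}(ii). As in \cite{ddg}, tight cuts force the directions of a chain of edges. Here they are used to make almost all edges at one vertex of large degree point the same way.

\begin{proposition}\label{prop:base}
For every $h\ge6$ there is a weakly $4$-connected graph $G_0$ of order $3h^2+3h+3$ with a vertex $x$ such that
\begin{itemize}
\item[(a)] every vertex of $G_0$ has at least $h$ neighbours other than $x$;
\item[(b)] in every $2$-strong orientation of $G_0$, the vertex $x$ has in-degree $2$ or out-degree $2$.
\end{itemize}
\end{proposition}

\begin{proof}
Take cliques $Z_0,\dots,Z_{h+1}$, $A_1,\dots,A_h$ and $B_1,\dots,B_h$, each of order $h+1$. For $1\le i\le h$, let $A_i\cap Z_i=\{a_i\}$ and $B_i\cap Z_i=\{b_i\}$ with $a_i\ne b_i$. Otherwise the cliques are disjoint. Put $A_0=B_0=Z_0$ and $B_{h+1}=Z_{h+1}$. Add a vertex $x$ and the following \textbf{connecting edges}:
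\begin{itemize}
\item for $0\le i\le h$, an edge $p_i$ between $B_i$ and $B_{i+1}$, and an edge $q_i$ between $A_i$ and $Z_{i+1}$;
\item for $1\le i\le h$, one edge between $x$ and $A_i$;
\item two edges between $x$ and $Z_0$, and two edges between $x$ and $Z_{h+1}$.
\end{itemize}
Choose the ends of these edges in the cliques to be all distinct and different from every $a_i$ and $b_i$. The resulting graph $G_0$ has the stated order and satisfies (a).

Put $P_0=Z_0$, $P_{h+1}=Z_{h+1}$, and $P_i=Z_i\cup A_i\cup B_i$ for $1\le i\le h$. Contracting each $P_i$ to a vertex gives a multigraph $\Gamma$ with two edge-disjoint Hamiltonian cycles. One passes through $x,p_0,\dots,p_h$, and the other through $x,q_0,\dots,q_h$. So $\Gamma$ is $4$-edge-connected. Each clique stays connected when at most one vertex and three edges are deleted. Hence $G_0$ is $4$-edge-connected.

We next check that $G_0-v$ is $2$-edge-connected for every vertex $v$.
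\begin{itemize}
\item If $v=x$, this holds because $\Gamma-x$ contains a spanning doubled path.
\item If $v=a_i$, the first Hamiltonian cycle survives outside $A_i-a_i$, and two connecting edges leave $A_i-a_i$.
\item If $v=b_i$, the second Hamiltonian cycle survives outside $B_i-b_i$, and two connecting edges leave $B_i-b_i$.
\item Deleting any other vertex destroys at most one connecting edge and separates no $P_i$.
\end{itemize}
Thus $G_0$ is weakly $4$-connected.

Now let $D$ be a $2$-strong orientation of $G_0$. In $G_0-b_i$, only $p_{i-1}$ and $p_i$ leave $B_i-b_i$, so in $D$ one of them enters this set and the other leaves it. After reversing all arcs if necessary, every $p_i$ is therefore directed from $B_i$ to $B_{i+1}$. The edges $p_i$ and $q_i$ form a cut of $G_0-x$, so every $q_i$ is directed into $A_i$. For $1\le i\le h$, the only edges leaving $A_i-a_i$ in $G_0-a_i$ are $q_i$ and the edge to $x$. Hence the latter is directed into $x$.

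Finally, exactly four edges leave $Z_0$ in $G_0$, so two of them are directed each way. Since $p_0$ and $q_0$ have opposite directions, exactly one arc goes from $x$ to $Z_0$. The same holds for $Z_{h+1}$. So $x$ has out-degree $2$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}(ii)]
Obtain $G$ from $G_0$ by adding a set $Y$ of $k-2$ new vertices, each adjacent to all of $V(G_0)\setminus\{x\}$. Then $G$ has order $3h^2+3h+k+1$ and $\delta(G)\ge h$. Deleting $Y$ from a $k$-strong orientation of $G$ would leave a $2$-strong orientation of $G_0$ in which $x$ has in-degree and out-degree at least $k\ge3$. By Proposition~\ref{prop:base}(b), no such orientation exists.

Let $2|U|+|F|<2k$. If $Y\subseteq U$, then $G-U-F$ is connected because $G_0$ is weakly $4$-connected. Otherwise choose $y\in Y\setminus U$. Every other vertex is joined to $y$ by at least $h\ge2k$ internally disjoint paths of length two. For a vertex outside $U$, one of these paths avoids $U$ and $F$. Hence $G$ is weakly $2k$-connected.
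\end{proof}

Enlarging $Z_0$ gives examples of every larger order. So for fixed $k\ge3$ and all large $n$, there are counterexamples to Conjecture~\ref{conj:F} of order $n$ and minimum degree at least $(1-o(1))\sqrt{n/3}$.

Although a large constant minimum degree does not suffice in general, it does suffice in several natural classes. In every graph it also confines the failure to a small proportion of the vertices.

\begin{proposition}\label{prop:classes}
Let $G$ be a weakly $2k$-connected graph of order $n$ and minimum degree $\delta$.
\begin{itemize}
\item[(i)] $G$ has a $k$-strong orientation in each of the following cases: $G$ is a line graph and $\delta\ge4k-1$; $G$ has no induced $K_{1,r}$ and $\delta$ is at least the Ramsey number $R(r,2k)$; $G$ is vertex-transitive and $\delta\ge4f(k)$.
\item[(ii)] There are an orientation $D$ of $G$ and a set $C$ of more than $(1-4f(k)/\delta)n$ vertices such that $C\setminus S$ lies in one strong component of $D-S$ whenever $|S|<k$.
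\end{itemize}
\end{proposition}

\begin{proof}
In the first two cases of (i), every vertex lies in a copy of $K_{2k+1}$. This graph has a $k$-strong orientation: direct $i$ to $i+1,\dots,i+k$ modulo $2k+1$. In the third case, Theorem~\ref{thm:mader} and symmetry place every vertex in an $f(k)$-connected subgraph. Now apply Theorem~\ref{thm:local}.

For (ii), let $C$ be as in Theorem~\ref{thm:core}, and put $U=V(G)\setminus C$. At least $\delta|U|/2$ edges meet $U$. These edges contain no $f(k)$-connected subgraph, since such a subgraph would put a vertex of $U$ into $C$. Theorem~\ref{thm:mader} therefore gives $\delta|U|/n<4f(k)$, and Theorem~\ref{thm:core} completes the proof.
\end{proof}

By Theorem~\ref{thm:local}, Conjecture~\ref{conj:JT} for graphs is equivalent to a statement about one vertex at a time: each vertex of a $2k$-connected graph lies in some subgraph with a $k$-strong orientation. The examples above are not $2k$-connected, so they say nothing against this statement. They do suggest a sharp replacement for Problem~\ref{prob:ZBY}.

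\begin{problem}
Is there a function $h$ such that every weakly $2k$-connected graph of minimum degree at least $h(k)$ has a $(k-1)$-strong orientation?
\end{problem}

Nash-Williams' theorem also has a strong form \cite{nw}, which preserves half of the local edge-connectivity of every pair. For terminals $u$ and $v$, let $\lambda^*(u,v)$ be the least value of $2|U|+|F|$ over all sets $U$ of non-terminals and $F$ of edges whose deletion separates $u$ from $v$.

\begin{problem}
Does every multigraph with a set of terminals have an orientation with $\lfloor\lambda^*(u,v)/2\rfloor$ element-disjoint paths from $u$ to $v$ for all distinct terminals $u$ and $v$?
\end{problem}

\end{document}
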